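# Testing the assumptions of linear prediction analysis with a fitted filter and an unknown spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper constructs a test of the Gaussian linear model of speech whose significance level is guaranteed on short frames, for every power spectrum, even though the inverse filter is fitted to the frame under test. No surrogates or calibration are needed. The statistic is the largest local crest factor that any filter with $d$ taps can extract from the frame. For every stationary Gaussian process, its maximum over $m$ instants exceeds $3\log(m/\alpha)+12d$ with probability at most $\alpha$. Against periodic excitation of an unknown vocal tract, the test needs three pitch periods plus the filter length. Its detection threshold is within an absolute constant of the best possible for any test on a record of any length, and is asymptotically optimal when the filter is short. The results are mathematical, and no recordings are analysed.

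## I. Introduction

This paper develops a formal test of the hypothesis that a frame of speech comes from a stationary Gaussian process, and proves both its level and its optimality against pulse-like excitation. The test asks whether some short filter can turn the frame into a signal with a sharp peak. Theorem 1 limits how sharp a peak can be produced from Gaussian data, whatever the spectrum and however the filter is chosen. Theorem 3 shows that no test can detect much weaker peaks.

In the source–filter theory (Fant, 1960), a vowel is an excitation passed through a linear resonator, and linear prediction analysis is commonly justified by taking this excitation to be Gaussian noise. Little, McSharry, Moroz and Roberts (2006) tested that assumption using time-delayed mutual information and Fourier surrogates (Theiler *et al.*, 1992). They rejected it at a nominal 5% level on vowels about 63 ms long. Their level is supported by numerical cross-checks, and they left open how to test on the 20–30 ms frames used by speech coders.

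The statistic used here has a long history. Apart from its weights, it is the D-norm of Cabrelli (1985), introduced for minimum entropy deconvolution (Wiggins, 1978). It is also the leverage used by Hau and Tong (1989) to find outliers in autoregressions. Finite-sample tail bounds for related ratios are known under sign symmetry (Eaton and Efron, 1970), independence (Bakirov and Székely, 2005; Walther, 2022) or a martingale condition (de la Peña *et al.*, 2004). None of these is available for successive lag vectors of a process with arbitrary spectrum. To the author's knowledge, no bound uniform over both the spectrum and the fitted filter has been published.

Sec. II describes the difficulties with existing tests. Sec. III defines the statistic and Sec. IV bounds its null distribution. Sec. V examines a Gaussian process that imitates a vowel, and Sec. VI establishes power and optimality for a vowel model. Sec. VII interprets the results and Sec. VIII lists open questions.

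## II. Problems with Existing Tests Against Gaussian Linearity in Speech

The null hypothesis throughout is that $x_t$ is a zero-mean stationary Gaussian process. This includes every Gaussian-driven linear resonator. There are four obstacles to testing it on vowels.

Firstly, phase randomisation is exact for circularly stationary processes (Chan, 1997). A vowel stays coherent over the whole frame, and in this regime surrogates are known to produce spurious rejections (Theiler *et al.*, 1993). Matching the ends of the record mitigates the problem but gives no bound on the error rate.

Secondly, the analytic and bootstrap tests of Gaussianity are asymptotic (Epps, 1987; Lobato and Velasco, 2004; Nieto-Reyes *et al.*, 2014; Psaradakis and Vávra, 2017; El Bouch *et al.*, 2022). They assume that correlations decay, so they give no guarantee for a frame containing three nearly identical cycles.

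Thirdly, density estimates are biased on short frames. This prevented Little *et al.* from shortening theirs.

Finally, glottal pulses become visible only after inverse filtering, and the filter is fitted to the same data. A fitted filter can manufacture pulses from Gaussian noise. A union bound over a fixed grid of filters does not control this effect: a tiny change in the coefficients can cancel a strong spectral line and alter the residual completely.

## III. Choice of Statistic

Fix a prediction order $p$, put $d=p+1$, and let $Y_t=(x_t,\dots,x_{t-p})^{\mathsf T}$. For an integer $L\ge2$, define triangular weights

$$W_u=\frac{L-|u|}{L^2},\qquad |u|<L,$$

which sum to one. A filter $a\in\mathbb R^d$ has output $a^{\mathsf T}Y_t$. The largest local crest factor at time $t$ is

$$H_t=\sup_{a}\frac{(a^{\mathsf T}Y_t)^2}{a^{\mathsf T}S_ta},\qquad S_t=\sum_{|u|<L}W_uY_{t+u}Y_{t+u}^{\mathsf T},\tag{1}$$

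with $0/0=0$. When $S_t$ is invertible, $H_t=Y_t^{\mathsf T}S_t^{-1}Y_t$. Always $H_t\le 1/W_0=L$.

**The test rejects when $\max_{1\le t\le m}H_t>\lambda$.** It uses $m+2L-2+p$ samples. The residual of any fitted predictor of order $p$ has local crest factor at most $H_t$, so the same critical value is valid for every fitting method.

Two properties of the weights are needed.

- **(W1)** $W$ is the average of the uniform weightings of the $L$ blocks $\{-j,\dots,L-1-j\}$, $0\le j<L$. Indeed, $u$ lies in $L-|u|$ of these blocks.
- **(W2)** The $W$-weighted mean of an $L$-periodic sequence is its mean over one period, since $W_u+W_{u-L}=1/L$ for $0<u<L$.

## IV. Choice of Critical Value

For $1\le y<L$, put

$$G(y)=\sqrt y\left(\frac{L-y}{L-1}\right)^{(L-1)/2}\le\sqrt{ey}\;e^{-y/2}.\tag{2}$$

**Theorem 1.** *Let $Y_t$ be any zero-mean stationary Gaussian process in $\mathbb R^d$, with $d<L$. For all $k\ge2$, $0<b<1$ and $1\le b\lambda<L$,*

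$$\mathbb P(H_0>\lambda)\le\sqrt{\frac{\pi d}{2}}\;\frac{e^d\,(k-1)^{d/2}}{(1-b)^{(d-1)/2}}\;G(b\lambda)^{1-1/k}.\tag{3}$$

*In particular, for all $\lambda\ge2d$,*

$$\mathbb P(H_0>\lambda)\le3d\left(\frac{e^2\lambda}{d}\right)^{d}e^{-\lambda/2}.\tag{4}$$

Let $\lambda_\alpha$ be the infimum of the values of $\lambda$ for which (3) gives a bound of at most $\alpha/m$, capped at $L$. By the union bound, the test with critical value $\lambda_\alpha$ has level $\alpha$ over the whole null hypothesis. The inequality $\log x\le x/6+0.8$ shows that the logarithm of the right side of (4) is at most $\log(3d)+2.8d-\lambda/3$. Since $\log(3d)\le1.2d$,

$$\lambda_\alpha\le3\log(m/\alpha)+12d.\tag{5}$$

The proof first treats one filter, under a condition that survives a Gaussian reweighting. The main step is then to pass to all filters at once.

### A. One filter

Write a zero-mean Gaussian vector $(z_u)_{|u|<L}$ as $z_u=c_u^{\mathsf T}Z$, with $Z$ a standard normal vector. Put

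$$K=\sum_uW_uc_uc_u^{\mathsf T},\qquad q=\sum_uW_uz_u^2=Z^{\mathsf T}KZ,$$

$$\tau(\gamma)=\gamma\,c_0^{\mathsf T}(I+\gamma K)^{-1}c_0,\qquad s(\gamma)=\operatorname{tr}\left[\gamma K(I+\gamma K)^{-1}\right].$$

Call $z$ *balanced* if $\tau(\gamma)\le s(\gamma)$ for all $\gamma>0$.

The next lemma uses shift invariance to compare a central leverage with an average one. That idea comes from work on exponential sums (Borwein and Erdélyi, 2006; Avron *et al.*, 2019; Erdélyi *et al.*, 2020).

**Lemma 1.** *A segment of a stationary process is balanced. It remains balanced when the law of $Z$ is reweighted by $e^{-q/2}$ and normalised.*

*Proof.* Let $K_j=L^{-1}\sum_{u=-j}^{L-1-j}c_uc_u^{\mathsf T}$. By (W1), $K$ is the average of $K_0,\dots,K_{L-1}$. By stationarity, the families $(c_{u-j})_{0\le u<L}$ and $(c_u)_{0\le u<L}$ have the same Gram matrix, so they differ by an orthogonal map. Hence

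$$c_0^{\mathsf T}(I+\gamma K_j)^{-1}c_0=c_j^{\mathsf T}(I+\gamma K_0)^{-1}c_j,$$

and all the $K_j$ have the same eigenvalues. Convexity of the matrix inverse gives

$$\tau(\gamma)\le\frac\gamma L\sum_{j=0}^{L-1}c_j^{\mathsf T}(I+\gamma K_0)^{-1}c_j=\operatorname{tr}\left[\gamma K_0(I+\gamma K_0)^{-1}\right].$$

The map $M\mapsto\operatorname{tr}[I-(I+\gamma M)^{-1}]$ is concave on positive semidefinite matrices and takes the same value at every $K_j$. The right side is therefore at most $s(\gamma)$.

After reweighting, $Z$ has covariance $(I+K)^{-1}$, which amounts to replacing $c_u$ by $(I+K)^{-1/2}c_u$. The two functions become $\frac{\gamma}{1+\gamma}\tau(1+\gamma)$ and $\frac{\gamma}{1+\gamma}s(1+\gamma)$, so their order is preserved. ∎

**Lemma 2.** *If $z$ is balanced and $1\le y<L$, then $\mathbb P(z_0^2>yq)\le G(y)$.*

*Proof.* Since $G(1)=1$, assume $y>1$. Let $\mu_j$ be the positive eigenvalues of $K$. Because $K\succeq c_0c_0^{\mathsf T}/L$, the vector $c_0$ lies in the range of $K$. Its squared coordinates in an eigenbasis can be written $\nu_j\mu_j$, with $\sum\nu_j\le L$. Then

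$$\tau(\gamma)=\sum_j\nu_j\sigma_j,\qquad\sigma_j=\frac{\gamma\mu_j}{1+\gamma\mu_j}.$$

If $\sum\nu_j\le y$, the event is empty by the Cauchy–Schwarz inequality. Otherwise choose $\gamma$ so that $\tau(\gamma)=y_0$, where $y_0=L(y-1)/(L-1)<y$. Then

$$\log\det(I+\gamma K)=\int_0^\gamma s(v)\frac{dv}v\ge\int_0^\gamma\tau(v)\frac{dv}v=-\sum_j\nu_j\log(1-\sigma_j)\ge-L\log\left(1-\frac{y_0}L\right).$$

The last step is Jensen's inequality, with weights $\nu_j/L$ and the remaining weight placed at $\sigma=0$. Markov's inequality and the rank-one determinant formula now give

$$\mathbb P(z_0^2>yq)\le\mathbb E\,e^{\gamma(z_0^2/y-q)/2}=\left[\det(I+\gamma K)\left(1-\frac{y_0}{y}\right)\right]^{-1/2}\le\frac{(1-y_0/L)^{L/2}}{(1-y_0/y)^{1/2}}=G(y).\qquad∎$$

### B. Two standard estimates

Let $B_n$ have the $\mathrm{Beta}(\frac12,\frac{n-1}2)$ law, with $B_1=1$. This is the law of one squared coordinate of a uniform unit vector in $\mathbb R^n$. For $0<b<1$,

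$$\mathbb P(B_n>b)\ge\sqrt{\frac{2}{\pi\min(n,\;nb+2)}}\;(1-b)^{(n-1)/2}.\tag{6}$$

To see this for $n\ge2$, substitute $b+(1-b)w$ in the beta integral to obtain

$$\mathbb P(B_n>b)=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n+1)/2)}\,(1-b)^{(n-1)/2}\;\mathbb E\,[b+(1-b)w]^{-1/2},$$

where $w\sim\mathrm{Beta}(1,\frac{n-1}2)$ has mean $2/(n+1)$. The expectation is at least 1, and at least $(b+2/n)^{-1/2}$ by Jensen's inequality. Log-convexity gives $\Gamma((n+1)/2)\le\sqrt{n/2}\,\Gamma(n/2)$.

The second estimate comes from Gaussian hypercontractivity. A polynomial $f$ of degree at most $d$ in jointly Gaussian variables satisfies $\|f\|_k\le(k-1)^{d/2}\|f\|_2$ for $k\ge2$ (Janson, 1997, Theorem 5.10). By Minkowski's inequality, the same holds for $F=(\sum_if_i^2)^{1/2}$ when each $f_i$ is such a polynomial.

As in O'Donnell (2014, Theorem 9.22), combine this with Hölder's inequality $\|F\|_2\le\|F\|_1^{\theta}\|F\|_r^{1-\theta}$, where $r>2$ and $\theta=(r-2)/(2r-2)$. The result is $\|F\|_2\le(r-1)^{dr/(2r-4)}\|F\|_1$. Letting $r\downarrow2$ gives $\|F\|_2\le e^d\|F\|_1$, and so

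$$\|F\|_k\le e^d(k-1)^{d/2}\,\|F\|_1,\qquad k\ge2.\tag{7}$$

### C. All filters

The idea is to draw a random filter from a distribution adapted to the data, and then reverse the order of conditioning. It is related to the method of mixtures (de la Peña *et al.*, 2004) and to the change of measure of Siegmund and Yakir (2000). The price of letting the distribution depend on the data is a determinant, which (7) controls.

*Proof of Theorem 1.* Write $S=S_0$ and $H=H_0$.

*Step 1: reduction to invertible $S$.* Add independent $d$-channel white noise of variance $\varepsilon$ to $Y$. The process remains stationary and Gaussian, and $S$ becomes almost surely invertible. Now

$$H=\sup_a\,(2a^{\mathsf T}Y_0-a^{\mathsf T}Sa)$$

is lower semicontinuous in the data. By Fatou's lemma, a bound on $\mathbb P(H>\lambda)$ survives the limit $\varepsilon\to0$. It therefore suffices to treat invertible $S$.

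*Step 2: a random filter.* Write $(Y_u)_{|u|<L}$ as a linear function of a standard normal vector $Z$ with density $\varphi$. Let $\eta$ be an independent standard normal vector in $\mathbb R^d$, and set

$$a=S^{-1/2}\eta,\qquad z_u=a^{\mathsf T}Y_u,\qquad q=a^{\mathsf T}Sa.$$

Then

$$\frac{z_0^2}q=\frac{(\eta^{\mathsf T}S^{-1/2}Y_0)^2}{|\eta|^2}=H\,B_d,$$

where $B_d$ is independent of $Z$ by rotational invariance. Consequently

$$\mathbb P(H>\lambda)\,\mathbb P(B_d>b)\le\mathbb P(z_0^2>b\lambda q).\tag{8}$$

*Step 3: conditioning on the filter.* The joint density of $(Z,a)$ is

$$(2\pi)^{-d/2}\,F(Z)\,e^{-q/2}\,\varphi(Z),\qquad F=\sqrt{\det S}.$$

For fixed $a$, let $\mathbb P_a$ be the Gaussian law with density proportional to $e^{-q/2}\varphi(Z)$. The conditional law of $Z$ given $a$ has density $F/\mathbb E_aF$ with respect to $\mathbb P_a$.

For a deterministic $a$, the process $a^{\mathsf T}Y_u$ is stationary under the original law. By Lemma 1 it is balanced under $\mathbb P_a$, and Lemma 2 gives

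$$\mathbb P_a(z_0^2>b\lambda q)\le G(b\lambda).$$

*Step 4: the determinant.* By the Cauchy–Binet formula, $F^2$ is the sum of the squared $d\times d$ minors of the matrix with rows $\sqrt{W_u}\,Y_u^{\mathsf T}$. Each minor is a polynomial of degree at most $d$ in $Z$. Since $\mathbb P_a$ is Gaussian, (7) applies under $\mathbb P_a$, with a constant that depends on neither $a$ nor the spectrum. Hölder's inequality yields

$$\mathbb P(z_0^2>b\lambda q\mid a)=\frac{\mathbb E_a\left[F\,\mathbf 1\{z_0^2>b\lambda q\}\right]}{\mathbb E_aF}\le e^d(k-1)^{d/2}\,G(b\lambda)^{1-1/k}.$$

Averaging over $a$ and using (8) and (6) proves (3).

*Step 5: the closed form.* Inequality (4) is trivial for $\lambda\ge L$. Otherwise take $k=\lambda/d$ and $b=1-d/\lambda$. By (2),

$$G(b\lambda)^{1-1/k}\le\sqrt{e\lambda}\;e^{-(\lambda-d)^2/(2\lambda)}\le\sqrt{e\lambda}\;e^{d-\lambda/2}.$$

Also $(k-1)^{d/2}(1-b)^{-(d-1)/2}\le(\lambda/d)^{d-1/2}$. Thus (3) is at most $d\sqrt{\pi e/2}\,(e^2\lambda/d)^de^{-\lambda/2}$, and $\sqrt{\pi e/2}<3$. ∎

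## V. Application to a Toy Example

Draw $T\ge2$ independent standard normal values and repeat them periodically. This *periodic noise* is stationary and Gaussian, yet it repeats as a sustained vowel does. It shows that both terms in (5) are necessary. Take $L=T$.

**Proposition 1.** *For periodic noise:*

*(i) If $d\le T$, then $\max_tH_t\ge d$ almost surely.*

*(ii) For $0<C<T$, put $\beta=T\,\mathbb P(TB_T>C)$. The unfiltered signal has crest factor above $C$ with probability at least $\beta/(1+\beta)$.*

*Proof.* (i) By (W2), $S_t=S=T^{-1}\sum_{u=1}^TY_uY_u^{\mathsf T}$ for every $t$. This is a principal submatrix of a circulant whose eigenvalues are the periodogram ordinates, which are almost surely positive. Hence $S$ is invertible, and

$$\frac1T\sum_{t=1}^TH_t=\operatorname{tr}(S^{-1}S)=d.$$

(ii) Each share $U_t=x_t^2/\sum_{u=1}^Tx_u^2$ has the law of $B_T$. Let $N$ count the times in one period at which $TU_t>C$, so that $\mathbb EN=\beta$. For distinct $t,t'$ in a period, $U_{t'}/(1-U_t)$ is independent of $U_t$. The conditional probability of $TU_{t'}>C$ is therefore nonincreasing in $U_t$, and the two exceedances are negatively correlated. It follows that $\mathbb EN^2\le\beta+\beta^2$, and $\mathbb P(N\ge1)\ge(\mathbb EN)^2/\mathbb EN^2$ gives the claim. ∎

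## VI. Application to a Model of Normal Vowels

Suppose that an unknown all-pole filter of order at most $p$ is driven by a glottal waveform $g_t$ plus aspiration noise. The inverse filter is one of the candidates in (1), and its output is

$$e_t=g_t+\sigma\xi_t,\tag{9}$$

with $\xi_t$ independent standard normal variables. The waveform $g$ is arbitrary, so jitter and shimmer are allowed.

**Theorem 2.** *Suppose that some filter with $d$ taps has output (9). For some $1\le t\le m$, put*

$$\rho^2=\sigma^2+\sum_uW_ug_{t+u}^2,\qquad C=g_t^2/\rho^2.$$

*If $C>\lambda$, the test fails to reject with probability at most*

$$2\exp\left[-\frac{\rho^2(\sqrt C-\sqrt\lambda)^2}{8\sigma^2}\right].$$

*If $\sigma=0$, it always rejects.*

*Proof.* The case $\sigma=0$ is immediate. Otherwise let $D=(\sum_uW_ue_{t+u}^2)^{1/2}$. Then $\mathbb ED\le\rho$, and $D$ is a $(\sigma/\sqrt L)$-Lipschitz function of $\xi$. A 1-Lipschitz function of a standard normal vector exceeds its mean by $h$ with probability at most $e^{-h^2/2}$ (Boucheron *et al.*, 2013, Theorem 5.6). Hence, with probability at least $1-2e^{-h^2/2}$,

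$$D<\rho+\sigma h/\sqrt L\qquad\text{and}\qquad|e_t|>\rho\sqrt C-\sigma h.$$

Take $h=\rho(\sqrt C-\sqrt\lambda)/(2\sigma)$. Since $\lambda<C\le L$, this event implies $|e_t|>\rho\sqrt\lambda+\sigma h\ge\sqrt\lambda\,D$. ∎

To compare with all other tests, consider steady vowels. Let $\mathcal V(C)$ be the set of $T$-periodic waveforms for which some filter with $d$ taps has an output with crest factor above $C$. Each waveform is observed from a uniformly random time origin, which makes it a stationary process.

Let $C_*$ be the infimum of those $C\in[0,T]$ for which some test of level $\alpha$ rejects every member of $\mathcal V(C)$ with probability above $1/2$. The competing test may know $T$ and use a record of any finite length.

The test of Sec. III, with $L=m=T$, uses $3T+p-2$ samples. By (W2), it rejects every member of $\mathcal V(\lambda_\alpha)$ with certainty.

**Theorem 3.** *Let $\alpha\le0.05$, $L=m=T\ge2$ and $\ell=\log(T/\alpha)$.*

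*(a) If $d<T$, then*

$$\max\left\{d,\;T(1-e^{-\ell/T})\right\}\le C_*\le\lambda_\alpha\le\min\{T,\;3\ell+12d\}.$$

*In particular, $\lambda_\alpha\le17\,C_*$.*

*(b) If $T\to\infty$ with $d<T$ and $d=o(\ell)$, then*

$$C_*\sim\lambda_\alpha\sim T(1-e^{-2\ell/T}).$$

*(c) If $d<T$, then $\lambda_\alpha<T$, so an ideal pulse train is detected at every level. If $d\ge T$, then $C_*=T$.*

*Proof.* Suppose that periodic noise belongs to $\mathcal V(C)$ with probability at least $2\alpha$. A test of level $\alpha$ then rejects with conditional probability at most $1/2$ on this event. The event is shift invariant, so the conditional law is a mixture of members of $\mathcal V(C)$ with random origins. Some member is therefore rejected with probability at most $1/2$, and $C_*\ge C$. By Proposition 1, this applies whenever $C<\min(d,T)$, and also whenever $\beta\ge3\alpha$.

(a) For $C=T(1-e^{-\ell/T})$, inequality (6) gives

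$$\beta\ge T\sqrt{\frac{2}{\pi T}}\;e^{-\ell/2}=\sqrt{\frac{2\alpha}{\pi}}\ge3\alpha.$$

This proves the lower bounds. The upper bounds follow from (5) and the remark before the theorem. The factor 17 follows from $T(1-e^{-\ell/T})\ge0.63\min(T,\ell)$.

(b) Fix $0<\varepsilon<1/2$, and note that $\ell\to\infty$. For $C=T(1-e^{-2(1-\varepsilon)\ell/T})$, which is at most $2\ell$, inequality (6) gives

$$\beta\ge\frac{\alpha\,e^{\varepsilon\ell}}{\sqrt{\pi(\ell+1)}}.$$

This eventually exceeds $3\alpha$. By concavity, $C_*\ge(1-\varepsilon)\,T(1-e^{-2\ell/T})$ for large $T$.

For the upper bound, use (3) with $k=1/\varepsilon$, $b=1-\varepsilon$ and $b\lambda=T(1-e^{-2(1+3\varepsilon)\ell/T})$. The prefactor is $e^{O(d)}=e^{o(\ell)}$, and

$$G(b\lambda)\le\sqrt{5e\ell}\;e^{-(1+3\varepsilon)(1-1/T)\ell}.$$

Since $(1-\varepsilon)(1+3\varepsilon)>1$, the bound (3) is eventually below $e^{-\ell}=\alpha/T$. By concavity again,

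$$\lambda_\alpha\le\frac{1+3\varepsilon}{1-\varepsilon}\,T(1-e^{-2\ell/T}).$$

Letting $\varepsilon\to0$ completes this part.

(c) For $d<T$, take $k=T$, $b=1-\delta$ and $\lambda=(1-\delta)T$ in (3). As $\delta\to0$, the bound is $O(\delta^{r/2})$, where

$$r=(T-1)(1-1/T)-(d-1)>0.$$

Hence $\lambda_\alpha<T$. The case $d\ge T$ follows from the first paragraph of the proof. ∎

Part (b) identifies the optimal error exponent. Suppose that $p=o(T)$ and that the main pulse carries a fixed fraction $\kappa\in(0,1)$ of the excitation energy. The smallest level at which all such vowels can be rejected is $(1-\kappa)^{T/2+o(T)}$, and three periods suffice to attain it.

The lower bounds do not depend on admitting a non-ergodic null. If all signals are observed in white noise of arbitrarily small positive variance, periodic noise has a nonsingular Toeplitz covariance on the frame. By the Levinson–Durbin recursion, its law there is that of a stable Gaussian autoregression, and the same argument applies.

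For a numerical illustration, take 16 kHz sampling, $p=16$ and $L=m=150$. The frame has 464 samples, or 29 ms. With $\lambda=105$, $b=0.9$ and $k=6$, the logarithm of (3) is less than $50.75-59.41=-8.66$. The level is thus below $150e^{-8.66}<0.03$ for every spectrum. If equal pulses occur every 150 samples and carry a fraction $\kappa$ of the excitation energy, then $C=150\kappa$ in Theorem 2. At $\kappa=0.95$, the probability of a miss is below $0.002$.

## VII. Discussion

Compared with the procedure of Little *et al.*, the test has a proved level, applies to frames of coder length, and has a proved detection threshold. Fitting the filter costs an amount proportional to its length, and Theorem 3 shows that this cost is unavoidable.

Theorem 1 does not use the lag structure of $Y_t$. It also covers several microphones, or any $d$ fixed linear time-invariant transforms of the signal, such as the taps of a long-term pitch predictor. An unknown mean costs one extra dimension: append to the centred lag vector an independent normal coordinate that is constant in time. This is equivalent to including an intercept in the filter. An unknown pitch can be handled by dividing $\alpha$ among several values of $L$.

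There are three limitations. The test is directed at impulsive excitation, whereas mutual information responds to a wider range of departures. The numerical constants are conservative, and in the illustration above the pulses must carry more than 70% of the energy. Finally, rejection excludes a stationary Gaussian source but does not establish nonlinearity of the vocal tract, since (9) is a linear model.

## VIII. Concluding Remarks

The peak that a fitted filter can extract from a stationary Gaussian process obeys a tail bound that does not depend on the spectrum (Sec. IV). The resulting test needs about three pitch periods. Against periodic pulse-like excitation, its threshold is optimal up to a constant in general, and asymptotically optimal for short filters (Secs. V–VI).

For $d$ independent white channels and large $L$, $H_0$ is approximately $\chi^2_d$. The tail of that law has the same factor $e^{-\lambda/2}$ as (4), but about half the power of $\lambda/d$. Whether the $\chi_d^2$ tail bounds that of $H_0$ for every stationary Gaussian process, at small levels, remains open. A positive answer would lower the critical value substantially. It also remains to apply the test to recorded vowels.
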